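# Magnetic anisotropies in the cuprates to all orders in covalency and Coulomb exchange

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper gives a nonperturbative solution for the anisotropic superexchange in the tetragonal cuprates. Entin-Wohlman, Harris, and Aharony [Phys. Rev. B **53**, 11661 (1996)] calculated this interaction to fourth order in the Cu–O hopping $t$ and to first order in the Racah parameters $B$ and $C$. We show that for two copper ions, in any ligand environment having the symmetry of the bond, the anisotropy follows exactly from a scalar equation containing a $10\times10$ matrix. This holds to all orders in $t$, $B$, $C$, and the spin–orbit coupling $\lambda$. At order $\lambda^2$ we obtain the anisotropy in closed form. For the infinite plane we derive a formula which is of leading order in the coupling between coppers, but exact in $B$, $C$, and the covalency of each copper with its ligands. For the model and parameters of the earlier work, it reduces the easy-plane anisotropy from about 30 $\mu$eV to 2.8 $\mu$eV, and the predicted in-plane gap of YBa$_2$Cu$_3$O$_6$ by a similar factor.

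## I. INTRODUCTION

The undoped lamellar cuprates are spin-1/2 antiferromagnets whose spins lie in the CuO$_2$ plane. The associated spin-wave gap is about 5 meV, both in orthorhombic La$_2$CuO$_4$ and in tetragonal compounds such as Sr$_2$CuO$_2$Cl$_2$. Early applications [1] of the theory of Anderson and Moriya [2] relied on the orthorhombic distortion and gave no anisotropy in the tetragonal case. Following work by Barriquand and Sawatzky [3], Yildirim *et al.* [4] (YHAE) traced the tetragonal anisotropy to the combined action of spin–orbit coupling and Coulomb exchange. Entin-Wohlman, Harris, and Aharony [5] (EHA) then included all on-site Coulomb matrix elements, working to order $t^4$ and to first order in $B$ and $C$. Their easy-plane anisotropy agreed with experiment.

That expansion has since been applied to other bond geometries [6,7] and used to interpret measured in-plane gaps [8]. Oxygen effects and ligand spin–orbit coupling have also been studied [9]. For other materials, exchange tensors are now often extracted numerically from cluster calculations [10]. It has long been known that the series in $t$ is unreliable for the *isotropic* exchange of the cuprates [11,12], but EHA argued that it is adequate for the anisotropy. We know of no analytic treatment of the tetragonal anisotropy which goes beyond it.

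Here we obtain three results.

1. The problem of two coppers is solved to all orders in $t$, $\lambda$, $B$, and $C$ [Eq. (12)]. Further ligands, O–O hopping, and oxygen spin–orbit coupling are allowed.
2. At order $\lambda^2$ the anisotropy is a $2\times2$ quadratic form, again exact in $t$, $B$, and $C$ [Eq. (16)].
3. For the infinite plane this form is evaluated explicitly to second order in the coupling between coppers [Eq. (23)]. The formula of EHA is the first term in its expansion, and for their parameters that term is about ten times too large.

We use the pseudospin transformation of YHAE and the two-particle resolvent method [13], which Eskes, Tjeng, and Sawatzky [14] applied to the $d^8$ multiplet of a single copper ion. Our expansion about independent, fully hybridized ions follows ideas developed for the isotropic exchange [11,15].

The plan of the paper is the following. Section II defines the model and its symmetries, and Sec. III solves the two-hole problem. Section IV treats the plane and gives numerical values. Section V contains our conclusions. An alternative derivation and a check appear in the Appendix.

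## II. THE MODEL

We place two copper ions on the $x$ axis, with an oxygen ion midway between them, and consider two holes. The real copper orbitals are labeled
$$|0\rangle\sim x^2-y^2,\quad |1\rangle\sim3z^2-r^2,\quad |x\rangle\sim yz,\quad |y\rangle\sim zx,\quad |z\rangle\sim xy .$$
The Hamiltonian is
$$\mathcal H=h(1)+h(2)+\mathcal V. \tag{1}$$

The one-hole operator $h$ contains the crystal-field energies $\epsilon_\alpha$ (with $\epsilon_0=0$), the coupling $\lambda\,\mathbf L\cdot\mathbf S$ on the coppers, and the hopping. It may involve any finite number of other ligands, hopping among them, and ligand spin–orbit coupling. We require only invariance under time reversal, the reflections $y\to-y$ and $z\to-z$, and inversion through the central oxygen.

The interaction $\mathcal V$ is the full on-site Coulomb interaction on the two coppers and within the $2p$ shell of the central oxygen. We assume $B,C\ge0$ and $A>8B$, so that all term energies of two holes on a copper are positive. Interactions on the other ligands are omitted and are discussed in Sec. IV.

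Choose a real orbital basis adapted to the two reflections. An orbital belongs to class $0$, $x$, $y$, or $z$ if it transforms under them like $1$, $yz$, $zx$, or $xy$, respectively. Thus $|0\rangle$, $|1\rangle$, and the central $p_x$ orbital are in class 0. A pair of orbitals has the class of their product.

Let $q_\mu=-i\sigma_\mu$, so that $q_xq_y=q_z$. Set $q_\alpha=q_\mu$ for an orbital $\alpha$ in class $\mu$, and $q_\alpha=1$ in class 0. As in YHAE, we introduce the pseudospin $s$ through
$$|\alpha;s\rangle=|\alpha\rangle\otimes q_\alpha|s\rangle . \tag{2}$$

Time reversal implies that $h=h_0+\sum_\mu K_\mu q_\mu$, with real orbital matrices $h_0$ and $K_\mu$. By reflection symmetry, $h_0$ preserves the class, and $K_\mu$ connects only pairs of class $\mu$. For such a pair $q_\alpha^\dagger q_\mu q_\beta=\pm1$. Hence in the basis (2), $h$ is real, symmetric, and independent of pseudospin. The copper spin–orbit term becomes the symmetric matrix $\ell$ whose nonzero elements are
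$$\ell_{x0}=\ell_{y0}=\tfrac12\lambda,\qquad \ell_{z0}=-\lambda,\qquad \ell_{x1}=-\ell_{y1}=\tfrac{\sqrt3}{2}\lambda,\qquad \ell_{xy}=\ell_{yz}=\ell_{zx}=\tfrac12\lambda . \tag{3}$$

In this basis the two reflections act on the pseudospin alone, as $q_y$ and $q_z$. Write two-hole pseudospin states as $2\times2$ matrices. The singlet is $\chi_0=i\sigma_y/\sqrt2$, and the triplet state with zero projection on the $\mu$ axis is $\chi_\mu=q_\mu\chi_0$. These four states have different pairs of reflection eigenvalues, so $\mathcal V$ cannot mix them.

The spin Hamiltonian allowed by symmetry is
$$\mathcal H(1,2)=\sum_\mu J_{\mu\mu}S_\mu(1)S_\mu(2). \tag{4}$$
Its triplet states are odd under inversion and have energies $\frac14\sum_\nu J_{\nu\nu}-\frac12J_{\mu\mu}$. Let $E_\mu$ be the lowest odd-parity level of Eq. (1) with pseudospin $\chi_\mu$. Then
$$J_{\mu\mu}-J_{\nu\nu}=-2(E_\mu-E_\nu). \tag{5}$$

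## III. SOLUTION OF THE TWO-HOLE PROBLEM

Inversion splits $h$ into an even block $h_g$ and an odd block $h_u$. These contain the copper combinations $(d_{1\alpha}+d_{2\alpha})/\sqrt2$ and $(d_{1\alpha}-d_{2\alpha})/\sqrt2$, respectively. An odd two-hole state has one hole in each block. It therefore has the form $[\psi(1,2)-\psi(2,1)]\chi_\mu/\sqrt2$, where $\psi$ is an arbitrary vector in the product of the even and odd spaces.

All three $p$ orbitals of the central oxygen are odd, so such a state never has both holes on that ion. *The anisotropy is therefore independent of the Coulomb interaction on the bridging oxygen.* EHA found this at lowest order and attributed it to their neglect of oxygen spin–orbit coupling. It follows from parity, and holds to all orders with that coupling included.

Let $\psi_{\alpha\beta}$ be the components of $\psi$ with both holes in copper orbitals. For each of the ten pairs $(01)$, $(0\mu)$, $(1\mu)$, $(yz)$, $(zx)$, $(xy)$, define
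$$(P\psi)_{\alpha\beta}=(\psi_{\alpha\beta}-\psi_{\beta\alpha})/\sqrt2 . \tag{6}$$
The amplitude for both holes to occupy the pair $(\alpha\beta)$ is $(P\psi)_{\alpha\beta}/\sqrt2$ on copper 1, and minus this on copper 2. Adding the two sites, we find that $\mathcal H$ acts on $\psi$ as
$$H_\mu=H^0+P^\dagger V_\mu P,\qquad H^0=h_g\otimes1+1\otimes h_u . \tag{7}$$
Only the $10\times10$ Coulomb matrix $V_\mu$ depends on $\mu$.

To find it, note that the true spin state of the pair $(\alpha\beta)$ is
$$q_\alpha\chi_\mu q_\beta^{\rm T}=q_\alpha q_\mu q_\beta^\dagger\chi_0 .$$
The product $q_\alpha q_\mu q_\beta^\dagger$ equals a sign $s^\mu_{\alpha\beta}$ times one of $1,q_x,q_y,q_z$. The pair is a true spin singlet if its class is $\mu$, and a true triplet otherwise. Consequently
$$(V_\mu)_{\alpha\beta,\gamma\delta}=s^\mu_{\alpha\beta}s^\mu_{\gamma\delta}\,\big[(\alpha\gamma|\beta\delta)\pm(\alpha\delta|\beta\gamma)\big], \tag{8}$$
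with the upper sign for pairs of class $\mu$. Here $(\alpha\gamma|\beta\delta)$ is the Coulomb integral between the densities $\alpha\gamma$ and $\beta\delta$. Elements between pairs of different classes vanish.

Class 0 contains the single pair $(01)$, with energy $A-8B$. Each class $\nu=x,y,z$ contains three pairs. Let $\nu',\nu''$ be the other two axes, and use the basis $(\mathbf a_\nu\,\nu)$, $(\mathbf b_\nu\,\nu)$, $(\nu'\nu'')$, where $\mathbf a_\nu\sim3\nu^2-r^2$ and $\mathbf b_\nu\sim\nu'^2-\nu''^2$. The triplet and singlet blocks are then the standard $d^2$ matrices [16] for ${}^3T_2\oplus{}^3T_1$ and ${}^1T_2\oplus{}^1T_1$:
$$V^t=\begin{pmatrix}A-8B&0&0\\0&A+4B&\pm6B\\0&\pm6B&A-5B\end{pmatrix},\qquad
V^s=\begin{pmatrix}A+2C&0&\pm2\sqrt3B\\0&A+4B+2C&0\\\pm2\sqrt3B&0&A+B+2C\end{pmatrix}. \tag{9}$$
The signs are fixed by Eq. (8). In terms of $|0\rangle$ and $|1\rangle$,
$$\mathbf a_{x,y}=\tfrac12(\sqrt3,\mp1),\qquad \mathbf b_{x,y}=\tfrac12(1,\pm\sqrt3),\qquad \mathbf a_z=(0,1),\qquad \mathbf b_z=(1,0). \tag{10}$$

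Now let $e^g_m$ and $e^u_n$ be the eigenvalues of $h_g$ and $h_u$ in increasing order. Let $g^m_\alpha$ and $u^n_\alpha$ be the copper components of the normalized eigenvectors. Define
$$\zeta^{mn}_{\alpha\beta}=\frac{g^m_\alpha u^n_\beta-g^m_\beta u^n_\alpha}{\sqrt2},\qquad
G(E)=\sum_{(m,n)\ne(1,1)}\frac{\zeta^{mn}(\zeta^{mn})^\dagger}{e^g_m+e^u_n-E}, \tag{11}$$
and write $\zeta=\zeta^{11}$.

Denote the two lowest eigenvalues of $H^0$ by $E^0=e_1^g+e_1^u$ and $E^1$. We assume that $\zeta^\dagger V_\mu\zeta<E^1-E^0$. For the cluster treated in the Appendix, the two sides are about 0.04 and 2.2 eV. The variational principle then gives $E_\mu<E^1$. Since $V_\mu>0$, the corresponding eigenvector cannot be orthogonal to the ground state $\Phi$ of $H^0$.

Write this eigenvector as $\psi=\Phi+\psi_\perp$, and put $\xi=V_\mu P\psi$. The component of $(H_\mu-E)\psi=0$ along $\Phi$ gives $E=E^0+\zeta^\dagger\xi$. The orthogonal component gives $P\psi_\perp=-G\xi$, so that $V_\mu^{-1}\xi=\zeta-G\xi$. Therefore
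$$\boxed{\,E_\mu=F_\mu(E_\mu),\qquad F_\mu(E)=E^0+\zeta^\dagger\big[V_\mu^{-1}+G(E)\big]^{-1}\zeta\,} \tag{12}$$

Equations (5) and (12) give the anisotropy exactly in terms of one-hole quantities. For $E<E^1$ the matrix $G(E)$ is nonnegative and increasing, so $F_\mu$ is nonincreasing. The root is thus unique in this range, and it obeys
$$F_\mu\big(F_\mu(E^0)\big)\le E_\mu\le F_\mu(E^0).$$
For $B=C=0$ the three matrices $V_\mu$ coincide and the bond is isotropic. For two holes, this extends the isotropy theorem of YHAE to O–O hopping and ligand spin–orbit coupling.

We next expand in $\lambda$ alone, counting every spin-dependent part of $h$ as first order. We assume that at $\lambda=0$ the lowest states of $h_g$ and $h_u$ are in class 0, as in the cuprates. Separate the pair $(01)$ from the other nine, denoted by $\perp$. Block inversion gives
$$F_\mu=E^0+T\zeta_{01}^2+y^\dagger\big[(V_\mu^{-1}+G)_{\perp\perp}-T\,G_{\perp,01}G_{01,\perp}\big]^{-1}y, \tag{13}$$
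where
$$T=\Big[\frac1{A-8B}+G_{01,01}\Big]^{-1},\qquad y=\zeta_\perp-T\,G_{\perp,01}\,\zeta_{01}. \tag{14}$$
Neither $T$ nor $y$ depends on $\mu$.

At $\lambda=0$ each hole keeps its class, and each power of $\lambda$ changes the class of one hole. Thus $y$ is of order $\lambda$. At that order its only components are the two-vectors $\mathbf y_\nu=(y_{0\nu},y_{1\nu})$, and the matrix in Eq. (13) may be evaluated at $\lambda=0$.

At $\lambda=0$ the class-$\nu$ block $G^{(\nu)}$ does not connect $(\nu'\nu'')$ with the other two pairs. It is positive definite, because $P$ has full rank. We write its inverse as $\Omega_\nu\oplus\Omega'_\nu$, with $\Omega_\nu$ a $2\times2$ matrix and $\Omega'_\nu$ a number. Now use the identity
$$(V^{-1}+G)^{-1}=G^{-1}-G^{-1}(G^{-1}+V)^{-1}G^{-1}$$
in each block, and eliminate the pair $(\nu'\nu'')$. This replaces Eq. (9) by the $2\times2$ matrices
$$U^t_\nu=(A-8B)\,\mathbf a_\nu\mathbf a_\nu^\dagger+\Big(A+4B-\frac{36B^2}{\Omega'_\nu+A-5B}\Big)\mathbf b_\nu\mathbf b_\nu^\dagger, \tag{15a}$$
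$$U^s_\nu=\Big(A+2C-\frac{12B^2}{\Omega'_\nu+A+B+2C}\Big)\mathbf a_\nu\mathbf a_\nu^\dagger+(A+4B+2C)\,\mathbf b_\nu\mathbf b_\nu^\dagger . \tag{15b}$$
The signs in Eq. (9) have dropped out.

In $F_\mu$ the block $\nu=\mu$ contains $U^s$, and the other two contain $U^t$. Adding and subtracting the triplet term for $\nu=\mu$ isolates the dependence on $\mu$. A small change in $F_\mu$ shifts its root by $Z$ times that change, where
$$Z^{-1}=1+T^2\zeta_{01}^2\,\partial_EG_{01,01}.$$
Here $Z$, $\Omega$, and $\Omega'$ are taken at $\lambda=0$, and all quantities are evaluated at the $\lambda=0$ root $\bar E$.

With $\mathbf w_\mu=\Omega_\mu\mathbf y_\mu/\sqrt2$, Eq. (5) gives $J_{\mu\mu}=J-D_\mu+\mathcal O(\lambda^3)$, where $J$ is independent of $\mu$ and
$$\boxed{\,D_\mu=4Z\,\mathbf w_\mu^\dagger\Big[(\Omega_\mu+U^t_\mu)^{-1}-(\Omega_\mu+U^s_\mu)^{-1}\Big]\mathbf w_\mu\,} \tag{16}$$

This result holds to all orders in the hopping and in $B$ and $C$. Since $A>8B$ and $\Omega'_\mu>0$, we have $U^t_\mu\ge A-8B$. The two eigenvalues of $U^s_\mu-U^t_\mu$ are at least $\frac{20}3B+2C$ and $2C$. Hence $D_\mu\ge0$: at any hopping strength, Coulomb exchange in the channel $\mu$ can only lower $J_{\mu\mu}$.

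## IV. THE TETRAGONAL PLANE

We now consider the whole plane, with one hole per copper. The oxygen Hamiltonian $h_{\rm O}$ is taken to be spin independent and noninteracting. It may contain O–O hopping and apical ligands. Integrating out the oxygens gives the copper orbitals the hybridization function
$$\Sigma_{i\alpha,j\beta}(\omega)=\big[t\,(h_{\rm O}-\omega)^{-1}t^\dagger\big]_{i\alpha,j\beta}, \tag{17}$$
where $t$ is the matrix of Cu–O hopping amplitudes. By tetragonal symmetry the on-site part is diagonal, with elements $\Sigma_\alpha(\omega)$.

We keep the on-site part exactly and multiply the intersite part by an expansion parameter $\kappa$, finally set to 1. For $0\le\kappa\le1$ this corresponds to a Hamiltonian in which each copper hops with amplitude $\sqrt\kappa\,t$ to the oxygen lattice, and with amplitude $\sqrt{1-\kappa}\,t$ to its own copy of that lattice.

At $\kappa=0$ we have independent impurities, each with one hole bound in a Kramers doublet derived from $|0\rangle$. Every factor of $\kappa$ transfers a hole from one impurity to another. Since each impurity conserves its hole number, there is no first-order term. The second-order term is a sum over pairs, each involving only its own two impurities. Deleting the other coppers does not alter Eq. (17) for that pair. The $\kappa^2$ term of the nearest-neighbor exchange in the plane is therefore that of the two-copper problem solved in Sec. III.

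At $\kappa=0$ the even and odd copper amplitudes coincide and $\zeta=0$. We thus need $\zeta$ to first order in $\kappa$ and $G$ only at $\kappa=0$, with $Z=1$. Define the one-impurity resolvents at $\lambda=0$ and their spectral averages:
$$R_\alpha(\omega)=\frac1{\epsilon_\alpha-\omega-\Sigma_\alpha(\omega)}=\sum_s\frac{\rho_{\alpha s}}{e_{\alpha s}-\omega},\qquad
\langle f\rangle_\alpha=\sum_s\rho_{\alpha s}\,f(2e_0-e_{\alpha s}). \tag{18}$$
Here $e_0$ is the lowest pole of $R_0$. Outside the angular brackets, $R_\alpha$ will mean $R_\alpha(e_0)$. We also put
$$n_\alpha=1+\frac{d\Sigma_\alpha}{d\omega}\Big|_{e_0},\qquad \tilde t_{\alpha\beta}=-\Sigma_{1\alpha,2\beta}(e_0),\qquad \theta_\mu=\frac{n_\mu}{n_0}\tilde t_{00}-\tilde t_{\mu\mu}. \tag{19}$$

To first order in $\kappa$, the copper amplitudes $m$ of the lowest odd ($\eta=+1$) and even ($\eta=-1$) states obey
$$[\epsilon+\ell-e-\Sigma(e)-\eta\kappa\tilde t\,]\,m=0 .$$
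We solve this to first order in each of $\kappa$ and $\lambda$. Row 0 gives $e=e_0-\eta\kappa\tilde t_{00}/n_0$. The other rows give
$$\frac{m_1}{m_0}=\eta\kappa\,\tilde t_{01}R_1,\qquad
\frac{m_\mu}{m_0}=-\ell_{\mu0}R_\mu+\eta\kappa\big(\ell_{\mu0}R_\mu^2\theta_\mu-\ell_{\mu1}R_\mu R_1\tilde t_{01}\big). \tag{20}$$
At zeroth order $m_0^2=1/n_0$. Equation (11) then yields
$$(\zeta_{01},\ \zeta_{0\mu},\ \zeta_{1\mu})=\frac{\sqrt2\,\kappa}{n_0}\Big(\tilde t_{01}R_1,\ \ \ell_{\mu0}R_\mu^2\theta_\mu-\ell_{\mu1}R_\mu R_1\tilde t_{01},\ \ \ell_{\mu0}R_\mu R_1\tilde t_{01}\Big). \tag{21}$$

At $\kappa=0$, $G$ is the antisymmetrized convolution of two identical one-hole resolvents. Their elements of first order in $\lambda$ between $\mu$ and $k=0,1$ are $-R_\mu\ell_{\mu k}R_k$. Thus
$$G_{\alpha\beta,\alpha\beta}=\langle R_\beta\rangle_\alpha,\qquad
G_{0\mu,01}=-\ell_{\mu1}\langle R_\mu R_1\rangle_0,\qquad
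G_{1\mu,01}=\ell_{\mu0}\langle R_\mu R_0\rangle_1 . \tag{22}$$
Inserting these in Eq. (14), we find that the anisotropy of the plane is given by Eq. (16) with $Z=1$ and
$$w_{0\mu}=\frac{\ell_{\mu0}R_\mu^2\theta_\mu-\ell_{\mu1}\tilde t_{01}R_1\big[R_\mu-T\langle R_\mu R_1\rangle_0\big]}{n_0\langle R_\mu\rangle_0}, \tag{23a}$$
$$w_{1\mu}=\frac{\ell_{\mu0}\tilde t_{01}R_1\big[R_\mu-T\langle R_\mu R_0\rangle_1\big]}{n_0\langle R_\mu\rangle_1}, \tag{23b}$$
$$\Omega_\mu={\rm diag}\Big(\frac1{\langle R_\mu\rangle_0},\frac1{\langle R_\mu\rangle_1}\Big),\qquad
\Omega'_\mu=\frac1{\langle R_{\mu'}\rangle_{\mu''}},\qquad
\frac1T=\frac1{A-8B}+\langle R_1\rangle_0 . \tag{23c}$$

Consider first weak hopping. Then $n_\alpha\to1$, $R_\alpha(\omega)\to1/(\epsilon_\alpha-\omega)$, and $\tilde t$ becomes the effective Cu–Cu hopping $\bar t$ of EHA. With $\Delta=\epsilon_1+A-8B$, we get $\Omega_\mu={\rm diag}(\epsilon_\mu,\epsilon_1+\epsilon_\mu)$ and
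$$w_{0\mu}=\ell_{\mu0}\frac{\bar t_{00}-\bar t_{\mu\mu}}{\epsilon_\mu}-\ell_{\mu1}\frac{\bar t_{01}}\Delta,\qquad
w_{1\mu}=\ell_{\mu0}\bar t_{01}\Big(\frac1{\epsilon_\mu}+\frac1\Delta\Big). \tag{24}$$
To first order in $B$ and $C$, Eqs. (10) and (15) give $(U^s_\mu-U^t_\mu)_{kk'}=2(\mu k|\mu k')$. All Coulomb energies in the denominators may then be replaced by a common $U_0$, so that
$$D_\mu\to8\sum_{k,k'=0,1}\frac{(\mu k|\mu k')\,w_{k\mu}w_{k'\mu}}{(U_0+\epsilon_k+\epsilon_\mu)(U_0+\epsilon_{k'}+\epsilon_\mu)}. \tag{25}$$
This is the result of EHA, including their terms in $\sqrt3B$.

Now specialize to their model, which has only Cu–O hopping. In this model Eq. (23) contains all terms of order $t^4$ and $t^6$. Indeed, the intersite $\Sigma$ is of order $t^2$ and joins only nearest neighbors. Odd powers of $\kappa$ vanish on the square lattice, so the remainder is of order $\kappa^4t^8$.

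The statement about $t^4$ and $t^6$ remains true with Coulomb interactions on all the oxygens. Below eighth order, every Cu–O link in a connected process is traversed an even number of times, so at most two coppers take part. The interaction on their bridging oxygen drops out, by Sec. III. Bringing both holes to any other oxygen and back requires eight hops.

With all oxygen levels at $\epsilon_p$, we have $\Sigma_\alpha=\tau_\alpha^2/(\epsilon_p-\omega)$ and $\tilde t=\Gamma/(\epsilon_p-e_0)$, where
$$\tau_0^2=3(pd\sigma)^2,\quad \tau_1^2=(pd\sigma)^2,\quad \tau_z^2=4(pd\pi)^2,\quad \tau_x^2=\tau_y^2=2(pd\pi)^2, \tag{26a}$$
$$\Gamma_{00}=3\Gamma_{11}=-\sqrt3\,\Gamma_{01}=\tfrac34(pd\sigma)^2,\qquad \Gamma_{yy}=\Gamma_{zz}=(pd\pi)^2,\qquad \Gamma_{xx}=0. \tag{26b}$$
Each average in Eq. (23) then has just two terms:
$$e_{\alpha\pm}=\frac{\epsilon_\alpha+\epsilon_p}2\pm\sqrt{\frac{(\epsilon_p-\epsilon_\alpha)^2}4+\tau_\alpha^2},\qquad
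\rho_{\alpha-}=1-\rho_{\alpha+}=\frac{\epsilon_p-e_{\alpha-}}{e_{\alpha+}-e_{\alpha-}}. \tag{27}$$

The parameters of EHA are, in eV, $\lambda=0.1$, $A=7.0$, $B=0.15$, $C=0.58$, $(pd\sigma)=-2(pd\pi)=1.5$, $\epsilon_p=3.25$, and $\epsilon_\alpha=1.8$ for $\alpha\ne0$. Equation (27) shows that even the series for the one-hole energy $e_0$ diverges once $(pd\sigma)$ exceeds $\epsilon_p/\sqrt{12}=0.94$ eV. The chosen hopping lies well beyond this limit.

Table I gives the easy-plane anisotropy $\Delta J$ and the in-plane bond anisotropy $\delta J$,
$$\Delta J=\tfrac12(J_{xx}+J_{yy})-J_{zz},\qquad \delta J=J_{yy}-J_{xx}.$$
The entries were evaluated by hand from the formulas above, and intermediate quantities are listed so that they can be checked.

Column (a) stays at order $t^4$ but sums all orders in $B$ and $C$. It is close to the EHA values of 30 and 41 $\mu$eV. Column (b) also sums the covalency, and gives
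$$\Delta J=2.8\ \mu{\rm eV},\qquad \delta J=4.2\ \mu{\rm eV}. \tag{28}$$
The anisotropy is still of the easy-plane type, but is ten times smaller. Covalency lowers the copper weight of the holes, increases the orbital excitation energies, and reduces $\tilde t$. Together these effects shrink the vectors $\mathbf w_\mu$ by a factor of about three.

One might object that 1.8 eV should be the excitation energy after hybridization, rather than before. Column (c) imposes this condition, and $\Delta J$ rises only to 4.2 $\mu$eV.

The Appendix checks the expansion in $\kappa$ by evaluating Eq. (16) for the Cu$_2$O$_7$ cluster directly at $\kappa=1$. The result is $\Delta J=2.8$ $\mu$eV and $\delta J=4.4$ $\mu$eV. We have not evaluated the terms involving three or more coppers, or the Coulomb interaction on the outer oxygens. Both begin at order $t^8$.

EHA quote $\Delta J=31$ $\mu$eV from the diagonalization by YHAE of a three-atom Cu–O–Cu cluster with a truncated Coulomb interaction. That cluster gives each copper one oxygen neighbor instead of four, and so omits most of the covalency. For the same cluster with the present parameters, however, the method of the Appendix gives $\Delta J\approx14$ $\mu$eV. We have not identified the origin of this remaining difference.

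## V. CONCLUSIONS

YHAE and EHA established that Coulomb exchange on the copper ions produces the anisotropy of the tetragonal bond, and calculated its leading term. We have solved the two-copper problem exactly, found its $\lambda^2$ term in closed form, and summed the local covalency for the plane. The solution confirms their mechanism and, for their parameters, the signs of $\Delta J$ and $\delta J$.

The magnitudes change substantially. The out-of-plane gap scales as $(\Delta J)^{1/2}$ and the in-plane gap as $\delta J$ [4]. Rescaling the estimates of EHA with columns (b) and (c) gives an out-of-plane gap of about 1.5–2 meV, compared with the observed 5 meV. The in-plane gap of YBa$_2$Cu$_3$O$_6$ becomes 3–9 $\mu$eV instead of 33 $\mu$eV. Subject to the omissions noted above, the earlier agreement with experiment thus depended on truncating the hopping series.

These numbers refer to a model with only Cu–O hopping and on-site interactions. Possible sources of the missing anisotropy are O–O hopping, which is important for the isotropic exchange [11], and direct Cu–O Coulomb exchange [7]. The first is already covered by Eqs. (16) and (23), and requires only a new evaluation of the one-hole function (17).

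## APPENDIX: ALTERNATIVE DERIVATION AND THE Cu$_2$O$_7$ CLUSTER

Equation (16) can also be obtained by ordinary perturbation theory in the spin–orbit operator $\Lambda$. At $\lambda=0$ the eigenvector $\bar\psi$ of Eq. (7), with energy $\bar E$, has components
$$\bar\psi_{11}=1,\qquad \bar\psi_{mn}=-\frac{T\zeta_{01}\,\zeta^{mn}_{01}}{e^g_m+e^u_n-\bar E}\quad\text{for }(m,n)\ne(1,1). \tag{A1}$$
Its squared norm is $1/Z$. The vector $v=\Lambda\bar\psi$ lies in the classes $x,y,z$, and the second-order energy is $-Zv^\dagger(H_\mu-\bar E)^{-1}v$, with $H_\mu$ taken at $\lambda=0$. In these classes put $\mathcal R=(H^0-\bar E)^{-1}$. Then
$$(H_\mu-\bar E)^{-1}=\mathcal R-\mathcal RP^\dagger(V_\mu^{-1}+G)^{-1}P\mathcal R . \tag{A2}$$
The first term is independent of $\mu$. The second reproduces Eq. (16), with $y=-P\mathcal R\Lambda\bar\psi$.

For spin–orbit coupling on the coppers alone, this reads
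$$y_{k\mu}=\frac1{\sqrt2}\sum_{mn}\bar\psi_{mn}\Big[u^n_k\,(\ell g^m)_\mu R^g_\mu(\bar E-e^u_n)-g^m_k\,(\ell u^n)_\mu R^u_\mu(\bar E-e^g_m)\Big], \tag{A3}$$
$$(\Omega_\mu^{-1})_{kk'}=\frac12\Big[\sum_mg^m_kg^m_{k'}R^u_\mu(\bar E-e^g_m)+\sum_nu^n_ku^n_{k'}R^g_\mu(\bar E-e^u_n)\Big]. \tag{A4}$$
The sums run over the states of class 0, and $R^{g,u}_\mu$ are the resolvents of orbital $\mu$ in the two blocks.

For Cu$_2$O$_7$ the hybridization in the even and odd blocks is $[{\rm diag}(\tau_\alpha^2)\mp\Gamma]/(\epsilon_p-\omega)$. The class-0 levels with nonzero copper weight are the roots of two quartics, and are listed in Table II. They give $\zeta_{01}=-0.0818$, $\bar E=-2.864$ eV, $T=2.127$ eV, and $Z=0.997$. Equations (A3) and (A4) then yield
$$\mathbf w_x=(0.0689,-0.0393)\lambda,\qquad \mathbf w_y=(0.0012,-0.0385)\lambda,\qquad \mathbf w_z=(-0.0608,0.0844)\lambda .$$
Hence $(D_x,D_y,D_z)=(4.9,\,0.47,\,5.5)$ $\mu$eV. These values involve no expansion in $\kappa$, and they agree with column (b) of Table I to within 5%.

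## TABLES

**Table I.** Evaluation of Eqs. (16) and (23) for a bond along $x$. (a) Weak-hopping limit, Eq. (24). (b) Full covalency with the EHA parameters. (c) As (b), but with $\epsilon_1=\epsilon_z=1.139$ eV and $\epsilon_x=\epsilon_y=0.750$ eV, so that $e_{\alpha-}-e_0=1.8$ eV. Energies are in eV unless stated otherwise.

| | (a) | (b) | (c) |
|---|---|---|---|
| $e_0$ | 0 | −1.439 | −1.439 |
| $1/n_0$ | 1 | 0.765 | 0.765 |
| $\tilde t_{01}$ | −0.300 | −0.208 | −0.208 |
| $\theta_x,\theta_y,\theta_z$ | 0.519, 0.346, 0.346 | 0.289, 0.169, 0.184 | 0.289, 0.169, 0.184 |
| $R_1=R_z$ | 0.556 | 0.362 | 0.476 |
| $R_x=R_y$ | 0.556 | 0.333 | 0.513 |
| $T$ | 1.374 | 2.104 | 1.771 |
| $\Omega_x=\Omega_y$ | 1.8, 3.6 | 3.57, 6.04 | 2.37, 4.26 |
| $\Omega_z$ | 1.8, 3.6 | 3.30, 5.87 | 2.55, 4.49 |
| $\Omega'_x=\Omega'_y,\ \Omega'_z$ | 3.6, 3.6 | 6.04, 6.19 | 4.26, 4.04 |
| $\mathbf w_x/\lambda$ | 0.1784, −0.1030 | 0.0676, −0.0385 | 0.0966, −0.0547 |
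| $\mathbf w_y/\lambda$ | 0.0620, −0.1030 | 0.0020, −0.0385 | 0.0131, −0.0547 |
| $\mathbf w_z/\lambda$ | −0.1923, 0.2060 | −0.0609, 0.0837 | −0.0813, 0.1060 |
| $D_x,D_y,D_z$ ($\mu$eV) | 48.1, 5.9, 54.6 | 4.7, 0.46, 5.4 | 12.3, 1.1, 11.0 |
| $\Delta J$ ($\mu$eV) | 28 | 2.8 | 4.2 |
| $\delta J$ ($\mu$eV) | 42 | 4.2 | 11 |

**Table II.** Class-0 one-hole levels (in eV) of Cu$_2$O$_7$ and their amplitudes on $|0\rangle$ and $|1\rangle$, for the EHA parameters at $\lambda=0$.

| $e^g_m$ | $g^m$ | $e^u_n$ | $u^n$ |
|---|---|---|---|
| −1.1654 | 0.8852, 0.0756 | −1.7131 | 0.8598, −0.0573 |
| 1.0810 | −0.1136, 0.8638 | 0.7234 | 0.0793, 0.8355 |
| 3.8844 | 0.1631, −0.4349 | 4.2859 | 0.1266, 0.5195 |
| 4.5000 | 0.4206, 0.2428 | 5.0038 | 0.4883, −0.1695 |

## REFERENCES

[1] L. Shekhtman, O. Entin-Wohlman, and A. Aharony, Phys. Rev. Lett. **69**, 836 (1992); N. E. Bonesteel, Phys. Rev. B **47**, 11302 (1993).

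[2] P. W. Anderson, Phys. Rev. **115**, 2 (1959); T. Moriya, Phys. Rev. **120**, 91 (1960).

[3] F. Barriquand and G. A. Sawatzky, Phys. Rev. B **50**, 16649 (1994).

[4] T. Yildirim, A. B. Harris, A. Aharony, and O. Entin-Wohlman, Phys. Rev. B **52**, 10239 (1995).

[5] O. Entin-Wohlman, A. B. Harris, and A. Aharony, Phys. Rev. B **53**, 11661 (1996); arXiv:cond-mat/9506076.

[6] V. Yu. Yushankhai and R. Hayn, Europhys. Lett. **47**, 116 (1999).

[7] S. Tornow, O. Entin-Wohlman, and A. Aharony, Phys. Rev. B **60**, 10206 (1999).

[8] K. Katsumata *et al.*, Europhys. Lett. **54**, 508 (2001).

[9] A. S. Moskvin, arXiv:cond-mat/0610537; E. Barts, P. Barone, and M. Mostovoy, arXiv:2603.19630.

[10] S. M. Winter, Y. Li, H. O. Jeschke, and R. Valentí, Phys. Rev. B **93**, 214431 (2016); K. Shimizu, E. A. Ghioldi, F. Ronning, and C. D. Batista, arXiv:2606.31558.

[11] H. Eskes and J. H. Jefferson, Phys. Rev. B **48**, 9788 (1993).

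[12] E. Müller-Hartmann and A. Reischl, Eur. Phys. J. B **28**, 173 (2002).

[13] J. Kanamori, Prog. Theor. Phys. **30**, 275 (1963); M. Cini, Solid State Commun. **24**, 681 (1977); G. A. Sawatzky, Phys. Rev. Lett. **39**, 504 (1977).

[14] H. Eskes, L. H. Tjeng, and G. A. Sawatzky, Phys. Rev. B **41**, 288 (1990).

[15] J. Zaanen and G. A. Sawatzky, Can. J. Phys. **65**, 1262 (1987).

[16] Y. Tanabe and S. Sugano, J. Phys. Soc. Jpn. **9**, 753 (1954); J. S. Griffith, *The Theory of Transition-Metal Ions* (Cambridge University Press, 1961).
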